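\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{thm}{Theorem}[subsection]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{subsection}
\newcommand{\BR}{\mathbb R}
\newcommand{\BQ}{\mathbb Q}
\newcommand{\BC}{\mathbb C}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\pt}{\mathrm{pt}}

\begin{document}
\title{Gross--Schoen Cycles and Abelian Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\begin{abstract}
We study the Beilinson--Bloch heights of those components of the Gross--Schoen cycle of a curve which have two factors in a two-dimensional part of the Jacobian. The Hodge index conjecture predicts that these heights are non-negative, and that they are controlled by the N\'eron--Tate height of the image of the curve in this two-dimensional part. We prove lower and upper bounds in terms of this N\'eron--Tate height alone, with absolute constants. We assume neither complex multiplication nor any condition on reduction. We do not prove the non-negativity.
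\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth, projective and connected curve over $\bar\BQ$ with Jacobian $J$. Let $R=\End(J)\otimes\BR$, with Rosati involution $t\mapsto t^\dagger$. We write $\tr$ for the trace on $H^1(X(\BC),\BR)$ and put $\|t\|^2=\tr(tt^\dagger)$. For a divisor class $\xi$ of degree one, Gross and Schoen \cite{GrS} define a homologically trivial cycle $\Delta_\xi$ on $X^3$. Its heights are a basic test for the Hodge index conjectures of Beilinson \cite{Be} and Gillet--Soul\'e \cite{GS}, whose relation is studied by S.~Zhang in \cite{Zh20}.

For divisors, the Hodge index theorem is due to Faltings \cite{Fa}, Hriljac \cite{Hr}, Moriwaki \cite{Mo} and Yuan--Zhang \cite{YZ17}. Much less is known for $\Delta_\xi$. Zhang \cite{Zh10} expressed its heights as triple intersection numbers on $X^2$. De Jong \cite{dJ} and Wilms \cite{Wi} applied the theorem for divisors to powers of $X$, and their inequalities give lower bounds for the total height of the canonical Gross--Schoen cycle. Gao and Zhang \cite{GZ} proved that this total height dominates the Faltings height, up to constants, on a dense open subset of the moduli space. These results concern the whole cycle and involve the whole Jacobian.

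Here we consider components. Let $\pi\in R$ be a self-adjoint idempotent with $\tr\pi=4$. It may come from an abelian surface in $J$, from two elliptic curves in $J$, or from two real embeddings of fields of real multiplication. Let $\bar\theta$ be the adelic $\BR$-line bundle on $X$ with height function $\frac12|\pi(x-\xi)|^2$, where $|\cdot|$ is the N\'eron--Tate norm. Its degree is $2$. We normalize $\xi$ by the condition
$$(1-\pi)\big(c_1(\bar\theta)-2\xi\big)=0,$$
and define
$$c=\bar\theta^{\,2}\ge 0,\qquad h(t)=\langle\Delta_\xi,(t\times\pi\times\pi)\Delta_\xi\rangle,\qquad t\in R':=(1-\pi)R(1-\pi).$$
For a complex family of curves in a fixed abelian surface, the Hodge--Riemann relations and Bessel's inequality give
$$0\le h(t)\le 5c\qquad(0\le t\le1).$$
The standard conjectures lead one to expect the same over number fields. We prove the following two statements unconditionally (Theorems \ref{thm-low} and \ref{thm-up}):
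\begin{itemize}
\item {\em If $t\in R'$ is self-adjoint and positive semidefinite, then $h(t)\ge -c\,\tr t$.}
\item {\em For every $t\in R'$, one has $|h(t)|\le 304\,c\,\|t\|$.}
\end{itemize}
The right hand sides do not involve the genus, the field of definition, the Faltings height, or the height of $X$ in the complementary factor of $J$.

These statements fall short of the conjecture in two ways. The lower bound is $-c\tr t$ instead of $0$, and the upper bound uses the Hilbert--Schmidt norm instead of the operator norm. The method also requires $\tr\pi=4$.

We now describe the proof.

\subsubsection*{Intersection numbers}
The Hodge index theorem on $X^2$ bounds $h(t)$ in terms of $c$ and a third invariant $j$. This is the intersection number of $\bar\theta$ with a bundle coming from the complementary factor of $J$, and our problem is to remove it. In \S\ref{sec-int} we show that $c$, $h$ and $j$ determine a large class of intersection numbers on all powers of $X$. We use the graph calculus of \cite{dJ,Wi}, and translate it into exterior algebra.

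\subsubsection*{Height pairings}
In \S\ref{sec-ht} we cut $X^7$ by six nef classes. The result behaves like a new curve with the same $c$ and $h$, and with $j$ replaced by
$$\frac{3751}{3888}\,j+\frac{2299}{2592}\,(c\tr+h).$$
The first coefficient is less than one, so the original $j$ disappears under iteration.

The six classes come from a quadratic relation among eight linear forms in four variables. These forms are a self-associated set of points in the classical sense \cite{DO}, and they define a Lagrangian subvariety in the eighth power of an abelian surface. The choice was suggested by spin correlations in Gutzwiller's projected states \cite{Gu}. Nothing from physics is used; the computation is in Appendix \ref{sec-app}.

\section{Intersection numbers}\label{sec-int}

In this section we recall the tautological bundles on powers of $X$ and their positivity. We then reduce certain averages of their intersection numbers to three invariants, and compare these averages with the linear model of Appendix \ref{sec-app}. We use adelic line bundles as in \cite{Zh95,YZ17}. Arithmetic intersection numbers are divided by the degree of a field of definition.

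\subsection{Tautological bundles}

Let $\langle\cdot,\cdot\rangle$ be the N\'eron--Tate pairing on $J(\bar\BQ)$, normalized so that $\langle a,a\rangle$ is the canonical height for twice the principal polarization. For $t\in\End(J)$ and $1\le i,l\le k$, the function $\langle a_i,ta_l\rangle$ on $J^k$ is the height function of a symmetric line bundle with its canonical metric. We denote its cohomology class by $[P_t^{il}]\in H^2(J^k(\BC),\BR)$.

For $\xi\in\Pic(X)\otimes\BQ$ of degree one, pull this bundle back by $(x_i)\mapsto(m(x_i-\xi))$ for a sufficiently divisible $m$, and divide by $m^2$. We obtain an adelic $\BQ$-line bundle $P_t^{il}$ on $X^k$. Up to numerical equivalence, it is linear in $t$ and polynomial in $\xi$. Thus its intersection numbers are defined for all $t\in R$ and all $\xi\in\Pic(X)\otimes\BR$ of degree one.

We have $P_t^{il}=P_{t^\dagger}^{li}$ and $\deg P_t^{11}=\tr t$. For $i\ne l$, the bundle $P_t^{il}$ has degree zero in each variable. The admissible extension of the correspondence $t$ is $-P_t^{12}$, up to transposition. So Zhang's formula \cite[Theorem 2.3.5]{Zh10} reads
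\begin{equation}\label{eq-zh}
\langle\Delta_\xi,(t_1\times t_2\times t_3)\Delta_\xi\rangle=-P_{t_1}^{12}P_{t_2}^{12}P_{t_3}^{12}.
\end{equation}
For real coefficients we take this as the definition of the left hand side. It is the only property of the height pairing that we need.

We call $\sum_{i,l}P_{t_{il}}^{il}$ {\em positive} if the matrix $(t_{il})\in M_k(R)$ is self-adjoint and positive semidefinite.

\begin{lem}\label{lem-pos}
On $X^k$ the following hold.
\begin{enumerate}
\item The arithmetic intersection number of $k+1$ positive classes is non-negative.
\item Let $L_1,\dots,L_{k-1}$ be positive classes whose geometric product is not numerically zero. Let $M$ be a linear combination of the $P_t^{il}$ whose geometric intersection number with this product is zero. Then $M^2L_1\cdots L_{k-1}\le0$.
\end{enumerate}
\end{lem}
\begin{proof}
First let $\xi$ and all coefficients be rational, and let the matrices be positive definite. The positive classes are then nef adelic bundles whose underlying bundles are ample. This gives part 1. Part 2 is the theorem of Yuan--Zhang \cite[Theorem 3.2]{YZ17}, which asserts this inequality for integrable $M$ and nef $L_i$ with big underlying bundles.

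In general, approximate by such data. In part 2, also replace $M$ by $M-\delta A$, where $A=\sum_iP_1^{ii}$ and $\delta$ is chosen to keep the geometric intersection number zero. Since $AL_1\cdots L_{k-1}>0$, the number $\delta$ tends to zero.
\end{proof}

\subsection{Graphs}

A monomial in the $P_t^{il}$ defines a graph on the vertices $1,\dots,k$, with an edge from $i$ to $l$ for each factor. A loop counts twice in the valence.

\begin{lem}\label{lem-graph}
Let $k\ge2$, and consider the arithmetic intersection number of a monomial of degree $k+1$ on $X^k$.
\begin{enumerate}
\item It is zero if some vertex has valence $0$ or $1$.
\item A vertex $l$ which carries only the loop $P_t^{ll}$ can be removed, with a factor $\tr t$.
\item A vertex $l$ which carries only $P_s^{il}P_t^{li'}$, with $i,i'\ne l$, can be removed by replacing this product with $-P_{st}^{ii'}$.
\end{enumerate}
\end{lem}
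\begin{proof}
Parts 1 and 2 are the projection formula. For part 3 we may assume that $\xi,s,t$ are rational. On $J\times X\times J$, take the bundles with heights $\langle a,s(x-\xi)\rangle$ and $\langle x-\xi,tb\rangle$, and form their Deligne pairing along $X$. This adelic bundle on $J\times J$ is additive in $a$ and in $b$, so it carries the canonical metric. By the Faltings--Hriljac formula its height function is $-\langle a,stb\rangle$.
\end{proof}

Fix $\pi$ as in the introduction. For $u\in\BR^k$ put
$$\theta^{il}=P_\pi^{il},\qquad \theta_i=\tfrac12\theta^{ii},\qquad\theta(u)=\tfrac12\sum_{i,l}u_iu_l\theta^{il}.$$
Each $\theta(u)$ is positive, and $\bar\theta=\theta_1$ on $X$.

Changing $\xi$ changes $c_1(\bar\theta)$ by an element of $\pi(J(\bar\BQ)\otimes\BR)$. Hence the condition
\begin{equation}\label{eq-center}
(1-\pi)\big(c_1(\bar\theta)-2\xi\big)=0
\end{equation}
can always be achieved, and it determines $\xi$ modulo $\pi(J(\bar\BQ)\otimes\BR)$. We assume it from now on.

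For $t\in R'$ we have the three invariants
\begin{equation}\label{eq-cjh}
c=\theta_1^2,\qquad j(t)=P_t^{11}\theta_1,\qquad h(t)=-P_t^{12}(\theta^{12})^2.
\end{equation}
Both $j$ and $h$ are unchanged by $t\mapsto t^\dagger$. Moreover
\begin{equation}\label{eq-dumb}
P_t^{12}\theta_1\theta_2=0\qquad(t\in R').
\end{equation}
Indeed, the Deligne pairing of $\theta_1$ and $P_t^{12}$ along the first factor comes from the flat bundle on $J$ with height $b\mapsto\langle c_1(\bar\theta)-2\xi,tb\rangle$. This is zero by \eqref{eq-center}.

Let $F$ be a polynomial of degree $k+1$ in the $\theta^{il}$ and the $P_t^{il}$ with $t\in R'$. We call $F$ {\em light} if, in every monomial, each index occurs at most twice among the superscripts of the $P_t$. For $e\in\{\pm1\}^k$, let $F^e$ be obtained by replacing $\theta^{il}$ with $e_ie_l\theta^{il}$. This substitution preserves positivity of the classes $\theta(u)$. We write $I(F)$ for the average over $e$ of the arithmetic intersection numbers of $F^e$.

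\subsection{A linear model}

Decompose $H^1(J(\BC),\BR)=U\oplus H$ according to $1-\pi$ and $\pi$. Then $\dim H=4$, and the two summands are orthogonal for the cup product on $X$. The class $\theta\in\Lambda^2H$ of $\theta_1$ is dual to the cup product on $H$. A polynomial $F$ as above has a cohomology class
$$[F]\in\Lambda(U\oplus H)^{\otimes k}.$$

Let $D:\Lambda^2U\to\BR$ be integration over $X$, so that $D([P_t^{11}])=\tr t$. The map $t\mapsto[P_t^{11}]$ is injective on self-adjoint elements. We can therefore choose linear forms $B$ and $E$ on $\Lambda^2U$ with
\begin{equation}\label{eq-BE}
-10B([P_t^{11}])=h(t),\qquad E([P_t^{11}])=j(t)\qquad(t\in R').
\end{equation}
In \S\ref{ss-formal} we attach to $(D,B,c,E)$ a graded algebra $S$ with top degree part $\BR\epsilon$, and a linear map $\mu_E:\Lambda^{\le2}U\otimes\Lambda H\to S$. In degree two, $\mu_E$ is integration over $X$.

\begin{prop}\label{prop-model}
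If $F$ is light of degree $k+1$, then $\mu_E^{\otimes k}([F])=I(F)\epsilon$.
\end{prop}
\begin{proof}
We may assume that $F$ is a monomial. Both sides obey the rules of Lemma \ref{lem-graph}. For the left hand side this holds because $\mu_E$ vanishes in degrees $0$ and $1$ and is integration over $X$ in degree $2$. A bivalent vertex with one $\theta$-edge and one $P_t$-edge gives zero, since $t\pi=\pi t=0$. The remaining reductions preserve lightness and commute with the average over signs.

We are reduced to graphs with all valences at least three. As the valences add up to $2k+2$, we have $k\le2$. For $k=1$, lightness leaves $\theta_1^2$ and $P_t^{11}\theta_1$, where the two sides agree by definition.

For $k=2$, both vertices are trivalent. If a vertex has an odd number of $\theta$-ends, both sides vanish. Otherwise lightness leaves $P_t^{12}\theta_1\theta_2$ and $P_t^{12}(\theta^{12})^2$. The two sides agree on these by \eqref{eq-cjh}, \eqref{eq-dumb}, \eqref{eq-BE} and \eqref{eq-theta}.
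\end{proof}

\section{Height pairings}\label{sec-ht}

In this section we iterate the construction of the appendix to obtain products of positive classes on large powers of $X$. The lower bound then follows from the positivity of nef intersections, and the upper bound from the Hodge index theorem. We finish with the case of a curve mapping to an abelian surface.

\subsection{Averaging}

For $\nu,\lambda\in\BR^N$, let $\eta\mapsto\eta(\nu,\lambda)$ be the algebra homomorphism $\Lambda(U\oplus H)\to\Lambda(U\oplus H)^{\otimes N}$ given by
$$a\longmapsto\sum_i\nu_ia_i\quad(a\in U),\qquad b\longmapsto\sum_i\lambda_ib_i\quad(b\in H).$$
It sends $\theta$ to $\theta(\lambda)$, and $[P_t^{11}]$ to $\sum_{i,l}\nu_i\nu_l[P_t^{il}]$. Put
$$q=\frac{3751}{3888},\qquad \kappa=\frac{2299}{2592}\cdot\frac1{1-q}=\frac{6897}{274}.$$

\begin{prop}\label{prop-iter}
Let $n\ge0$ and $N=7^n$. There are $\nu,\lambda\in\BR^N$, and a positive multiple $\Gamma_n$ of a product of $N-1$ classes $\theta(u)$, such that
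$$\mu_E^{\otimes N}\big(\Gamma_n\,\eta(\nu,\lambda)\big)=\mu_{E_n}(\eta),\qquad E_n=q^nE+(1-q^n)\kappa\,(cD-10B),$$
for all $\eta\in\Lambda^{\le2}U\otimes\Lambda H$.
\end{prop}
\begin{proof}
The case $n=0$ is trivial. To pass from $n$ to $n+1$, take seven blocks of size $N$ and put $\Gamma_n$ on each of them. Multiply by the class $\Gamma$ of Proposition \ref{prop-key}, after applying $\eta\mapsto\eta(\nu,\lambda)$ to each of its seven tensor factors. The result has $7(N-1)+6=7N-1$ factors $\theta(u)$. Evaluating block by block reduces the assertion to Proposition \ref{prop-key} for $\mu_{E_n}$.
\end{proof}

Put $j_n(t)=E_n([P_t^{11}])$. By \eqref{eq-BE},
\begin{equation}\label{eq-lim}
\lim_{n\to\infty}j_n(t)=\kappa\,\big(c\tr t+h(t)\big).
\end{equation}
The map $\mu_{E_n}$ obeys the same graph rules as $\mu_E$, with invariants $c$, $j_n$ and $h$.

\subsection{Lower and upper bounds}

\begin{thm}\label{thm-low}
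Let $\pi\in R$ be a self-adjoint idempotent with $\tr\pi=4$, and let $\xi$ satisfy \eqref{eq-center}. If $t\in R'$ is self-adjoint and positive semidefinite, then
$$\langle\Delta_\xi,(t\times\pi\times\pi)\Delta_\xi\rangle\ge-\bar\theta^{\,2}\,\tr t.$$
\end{thm}
\begin{proof}
With the notation of Proposition \ref{prop-iter}, consider on $X^N$ the light polynomial
$$F=\Gamma_n\cdot\theta(\lambda)\cdot\sum_{i,l}\nu_i\nu_lP_t^{il}.$$
Every $F^e$ is a product of $N+1$ positive classes, so $I(F)\ge0$ by Lemma \ref{lem-pos}. Propositions \ref{prop-model} and \ref{prop-iter} give $I(F)=j_n(t)$. Now apply \eqref{eq-lim}.
\end{proof}

\begin{thm}\label{thm-up}
Under the same assumptions on $\pi$ and $\xi$, every $t\in R'$ satisfies
$$\big|\langle\Delta_\xi,(t\times\pi\times\pi)\Delta_\xi\rangle\big|\le304\,\bar\theta^{\,2}\,\|t\|.$$
\end{thm}
\begin{proof}
Consider the following classes in two variables:
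$$L=\theta_1+\theta_2-\theta^{12},\qquad M_1=P_t^{12},\qquad M_2=\theta^{12}-\theta_1.$$
Geometrically $\theta_1\theta_2=4$ and $(\theta^{12})^2=-4$. Therefore the geometric intersection numbers are
\begin{equation}\label{eq-deg}
M_1L=0,\qquad M_2L=0,\qquad L^2=4.
\end{equation}
The graph rules give the following values of $\mu_{E_n}^{\otimes2}$, where we omit $\epsilon$:
\begin{align*}
M_1^2L&=(P_t^{12})^2(\theta_1+\theta_2)=-j_n(tt^\dagger+t^\dagger t),\\
M_1M_2L&=-P_t^{12}(\theta^{12})^2=h(t),\\
M_2^2L&=(\theta^{12})^2(3\theta_1+\theta_2)+\theta_1^2\theta_2=-8c+2c=-6c.
\end{align*}

Apply the substitution $\eta\mapsto\eta(\nu,\lambda)$ in each of the two variables. This produces classes $\widetilde L,\widetilde M_1,\widetilde M_2$ on $X^N\times X^N$, with $\widetilde L=\theta(\lambda,-\lambda)$. Put
$$\Omega=(\Gamma_n\otimes\Gamma_n)\,\widetilde L.$$
For every choice of signs $e$, the class $\Omega^e$ is a product of $2N-1$ positive classes.

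Geometric intersection numbers do not depend on $e$, because changing the sign on $H$ preserves the cup product. By Proposition \ref{prop-iter} and \eqref{eq-deg}, the product $\Omega^e$ is not numerically zero, and it has degree zero against $\widetilde M_1^e$ and $\widetilde M_2^e$. Lemma \ref{lem-pos} shows that the matrix of arithmetic intersection numbers $(\widetilde M_a^e\widetilde M_b^e\Omega^e)_{a,b}$ is negative semidefinite. So is its average over $e$.

The polynomials $\widetilde M_a\widetilde M_b\Omega$ are light, since every edge of $\widetilde M_1$ joins the two blocks. By Propositions \ref{prop-model} and \ref{prop-iter}, the average is the matrix computed above. Its determinant gives
$$h(t)^2\le6c\,j_n(tt^\dagger+t^\dagger t).$$
Letting $n\to\infty$, we obtain
$$h(t)^2\le6\kappa c\,\big(2c\|t\|^2+h(tt^\dagger)+h(t^\dagger t)\big).$$

Let $\sigma$ be the maximum of $|h(t)|$ on the unit ball of the finite-dimensional space $R'$. The Rosati involution is the adjoint for the Hodge metric, so $\|tt^\dagger\|$ and $\|t^\dagger t\|$ are at most $\|t\|^2$. Hence
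$$\sigma^2\le12\kappa\,c\,(c+\sigma).$$
As $12\kappa<303$, this forces $\sigma\le304c$.
\end{proof}

\subsection{Curves on abelian surfaces}

Let $f:X\to T$ be a morphism to an abelian surface such that $f_*X$ is ample. Let $\mathcal L$ be the symmetric $\BQ$-line bundle numerically equivalent to $f_*X$, with its canonical metric. The N\'eron--Tate height of the image is
$$\widehat h(f(X))=\frac{\bar{\mathcal L}^2\cdot f_*X}{2\,\mathcal L^2}.$$
Let $\pi$ be the orthogonal projector onto $f^*\Pic^0(T)$. Choose $\xi$ to satisfy \eqref{eq-center} and to have image $0$ in $T(\bar\BQ)\otimes\BQ$.

\begin{cor}
Let $A_1,\dots,A_r$ be non-zero abelian subvarieties of $J$ which are orthogonal to each other and to $f^*\Pic^0(T)$. Let $p_i$ be the projector onto $A_i$, and let $h_i$ be the height of the cycle $(p_i\times\pi\times\pi)\Delta_\xi$. With $c=8\,\widehat h(f(X))/\mathcal L^2$, we have
$$h_i\ge-2c\dim A_i,\qquad\sum_i\frac{h_i^2}{\dim A_i}\le2\,(304c)^2.$$
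\end{cor}
\begin{proof}
The class $\theta$ comes from the Hermitian form on $\operatorname{Lie}T$ which is inverse to the Hodge form on $f^*H^0(T,\Omega^1)$. Since $\dim T=2$, this inverse is proportional to the Hermitian form of the divisor $f_*X$. Comparing degrees on $X$ gives $\bar\theta=2f^*\bar{\mathcal L}/\mathcal L^2$, and hence the stated value of $c$.

We have $h_i=h(p_i)$ and $\tr p_i=2\dim A_i$. The first inequality is Theorem \ref{thm-low} for $p_i$. The second is Theorem \ref{thm-up} for $t=\sum_ih_ip_i/\dim A_i$.
\end{proof}

\begin{remark}
Other quadratic relations may improve the constant $304$. They cannot improve Theorem \ref{thm-low} by the same argument: in Lemma \ref{lem-op}, the terms $c\tr t$ and $h(t)$ always occur with equal coefficients. A proof of $h(t)\ge0$ needs a further idea.
\end{remark}

\appendix
\section{Lagrangian configurations}\label{sec-app}

This appendix contains only linear algebra. We first define a formal version of a curve over an arithmetic base. We then compute the effect on it of a quadratic relation among linear forms, and give a relation for which the effect is a contraction.

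\subsection{Formal curves}\label{ss-formal}

Let $H$ be a real vector space of dimension four, and let $\theta\in\Lambda^2H$ be such that $\pt:=\theta^2/2$ is non-zero. Let $\Sp(H)$ be the stabilizer of $\theta$. Write $\int$ for the coefficient of $\pt$, and put $(\omega,\omega')=\int\omega\omega'$ on $\Lambda^2H$. The orthogonal complement $\Lambda_0$ of $\theta$ has dimension five, and $\omega\theta=0$ for $\omega\in\Lambda_0$. Let $\omega\mapsto\omega_0$ be the projection onto $\Lambda_0$, and let $\iota\in\Lambda_0\otimes\Lambda_0$ be the tensor dual to the pairing.

Let $U$ be a real vector space with linear forms $D,B$ on $\Lambda^2U$, and let $c\in\BR$. Define a graded commutative algebra in degrees $0,1,2$ by
$$S=\BR\oplus(U\otimes\Lambda_0)\oplus\BR\epsilon,\qquad(a\otimes\omega)(a'\otimes\omega')=B(a\wedge a')(\omega,\omega')\,\epsilon.$$
For a linear form $E$ on $\Lambda^2U$, define $\mu_E:\Lambda^{\le2}U\otimes\Lambda H\to S$, of degree $-2$, by
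$$\mu_E(\alpha)=D(\alpha),\qquad\mu_E(\omega)=(\omega,\theta),\qquad\mu_E(a\omega)=a\otimes\omega_0,$$
$$\mu_E(\pt)=\tfrac12c\,\epsilon,\qquad\mu_E(\alpha\omega)=\tfrac12E(\alpha)(\omega,\theta)\,\epsilon.$$
Here $a\in U$, $\alpha\in\Lambda^2U$ and $\omega\in\Lambda^2H$. In all other bidegrees $\mu_E$ is zero. This map is $\Sp(H)$-equivariant. On graded tensor products we put
$$\mu_E^{\otimes k}(\eta_1\otimes\cdots\otimes\eta_k)=\mu_E(\eta_1)\cdots\mu_E(\eta_k).$$

For $u\in\BR^k$ and $\omega\in\Lambda H$, let $\omega(u)$ be the image of $\omega$ under $b\mapsto\sum_iu_ib_i$. The class $\pt(1,-1)=\frac12(\theta_1+\theta_2-\theta^{12})^2$ is the class of the diagonal. Its component of bidegree $(2,2)$ is therefore $\iota+\frac12\theta_1\theta_2$. It follows that $(\theta^{12})^2=2\iota-\theta_1\theta_2$, and that
\begin{equation}\label{eq-theta}
\mu_E^{\otimes2}(a_1a'_2\,\theta_1\theta_2)=0,\quad
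\mu_E^{\otimes2}(a_1a'_2\,\iota)=5B(a\wedge a')\epsilon,\quad
\mu_E^{\otimes2}\big(a_1a'_2(\theta^{12})^2\big)=10B(a\wedge a')\epsilon.
\end{equation}

\begin{prop}\label{prop-key}
There are vectors $\nu,\lambda,u_1,u_2,u_3\in\BR^7$, and a positive multiple $\Gamma$ of $\theta(u_1)^2\theta(u_2)^2\theta(u_3)^2$, such that for all $E$ and $\eta$,
$$\mu_E^{\otimes7}\big(\Gamma\,\eta(\nu,\lambda)\big)=\mu_{E'}(\eta),\qquad E'=\frac{3751}{3888}\,E+\frac{2299}{2592}\,(cD-10B).$$
\end{prop}

We prove this by two lemmas.

\subsection{Quadratic relations}

Let $z_1,\dots,z_7$ span the space of linear forms on $\BR^4$. Suppose that
\begin{equation}\label{eq-quad}
\Big(\sum_i\lambda_iz_i\Big)^2=\sum_i\nu_iz_i^2,\qquad\nu_i\ne0.
\end{equation}
Let $u_1,u_2,u_3\in\BR^7$ be a basis for the linear relations among the $z_i$, and let $\Gamma$ be a positive multiple of $\pt(u_1)\pt(u_2)\pt(u_3)$.

The class $\Gamma$ is annihilated by $b(u_a)$ for all $b\in H$. For $\omega\in\Lambda^2H$ the map $u\mapsto\omega(u)$ is quadratic. So \eqref{eq-quad} implies
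\begin{equation}\label{eq-lag}
\Gamma\,\omega(\lambda)=\Gamma\sum_i\nu_i\omega_i\qquad(\omega\in\Lambda^2H).
\end{equation}
For $i\ne l$, define numbers by integration over all seven factors:
$$e_i=\int\Gamma\,\pt_i\prod_{p\ne i}\theta_p,\qquad w_{il}=\int\Gamma\,\pt_i\,\theta(\lambda)\prod_{p\ne i,l}\theta_p.$$
Put
$$m=\sum_i\nu_i^2e_i,\qquad r=\sum_i\nu_ie_i,\qquad v=\sum_i\nu_i^2,\qquad w=\tfrac12\sum_{i\ne l}\nu_i^2w_{il}.$$

\begin{lem}\label{lem-op}
Let $\mu'(\eta)=\mu_E^{\otimes7}(\Gamma\,\eta(\nu,\lambda))$.
\begin{enumerate}
\item On $\Lambda^2H$ we have $\mu'=r\mu_E$.
\item On $\Lambda^2U$, $U\otimes\Lambda^2H$ and $\Lambda^4H$ we have $\mu'=m\mu_E$.
\item On $\Lambda^2U\otimes\Lambda^2H$ we have $\mu'=\mu_{E''}$, where $E''=rvE+w(cD-10B)$.
\end{enumerate}
In the other bidegrees $\mu'$ is zero.
\end{lem}
\begin{proof}
The map $\mu'$ has degree $-2$ and is $\Sp(H)$-equivariant. The element $-1\in\Sp(H)$ acts trivially on $S$, which gives the last assertion. Equivariance also shows that $\mu'$ vanishes on $\Lambda_0$, on $U\otimes\theta$ and on $\Lambda^2U\otimes\Lambda_0$.

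For the remaining values, note that applying $\mu_E$ to a factor in $\Lambda^2H$ means multiplying by $\theta$ and integrating. By \eqref{eq-lag},
$$\mu'(\theta)=\int\Gamma\,\theta(\lambda)\prod_p\theta_p=2\sum_i\nu_ie_i=2r.$$
This proves part 1.

For $\alpha\in\Lambda^2U$, only the terms $\nu_i^2\alpha_i$ of $\alpha(\nu,\lambda)$ contribute to $\mu'(\alpha)$. Thus $\mu'(\alpha)=mD(\alpha)$. For $\omega\in\Lambda_0$, equation \eqref{eq-lag} and the relations $\omega_p\theta_p=0$ give
$$\Gamma\,\omega(\lambda)\prod_{p\ne i}\theta_p=\nu_i\omega_i\,\Gamma\prod_{p\ne i}\theta_p.$$
Hence $\mu'(a\omega)=\sum_i\nu_i^2e_i\,a\otimes\omega$. Applying the same identity twice gives $\mu'(\omega^2)=\sum_i\nu_i^2e_i\,\mu_E(\omega^2)$. Since we can choose $\omega^2\ne0$, this proves part 2.

It remains to compute $\mu'(\alpha\theta)$ for $\alpha=a\wedge a'$. For $i\ne l$, let $Q_{il}\in\Lambda^4(H_i\oplus H_l)$ be the integral of $\Gamma\,\theta(\lambda)\prod_{p\ne i,l}\theta_p$ over the other five factors. Its component of bidegree $(0,4)$ is $w_{il}\pt_l$. By invariance, its component of bidegree $(2,2)$ has the form $s_{il}\iota+s'_{il}\theta_i\theta_l$. For $\omega\in\Lambda_0$ we have $\omega(\lambda)\theta(\lambda)=0$, so \eqref{eq-lag} gives
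$$(\nu_i\omega_i+\nu_l\omega_l)\,Q_{il}=0.$$
The component of bidegree $(2,4)$ of this equation is $\nu_iw_{il}+\nu_ls_{il}=0$.

There are three kinds of terms in $\mu'(\alpha\theta)$.
\begin{enumerate}
\item Both $a$ and $a'$ lie in the factor $i$, which has degree four. The integral of $\Gamma\theta(\lambda)\prod_{p\ne i}\theta_p$ over the other factors is $r\theta_i$, by invariance and part 1. These terms add up to $rvE(\alpha)\epsilon$.
\item Both lie in the factor $i$, which has degree two, and a factor $l$ has degree four. These terms add up to $\sum_{i\ne l}\nu_i^2w_{il}D(\alpha)\cdot\frac12c\epsilon=wcD(\alpha)\epsilon$.
\item They lie in different factors $i$ and $l$, both of degree three. By \eqref{eq-theta}, these terms add up to $\sum_{i\ne l}\nu_i\nu_ls_{il}\cdot5B(\alpha)\epsilon=-10wB(\alpha)\epsilon$.
\end{enumerate}
This proves part 3.
\end{proof}

\subsection{Eight linear forms}

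Index the coordinates $x_0,\dots,x_3$ of $\BR^4$ by the group $(\BZ/2)^2$. Let $\chi_0,\dots,\chi_3$ be its characters, with $\chi_0=1$. Put
$$y_a=\tfrac12\sum_b\chi_a(b)x_b,\qquad\text{so that}\qquad\sum_by_b^2=\sum_bx_b^2.$$
For two distinct forms $p,p'$ among these eight, define
$$W(p,p')=\sum_{(I,I')}\det(p,I)^2\det(p,I')^2.$$
The sum runs over the ordered partitions of the other six forms into two triples.

\begin{lem}\label{lem-W}
We have $W(p,p')=3/4$ if $p,p'$ are both among the $x_b$ or both among the $y_a$. Otherwise $W(p,p')=5/4$.
\end{lem}
\begin{proof}
Translations, automorphisms, multiplications by characters and the Fourier transform of $(\BZ/2)^2$ act orthogonally on $\BR^4$. They permute the eight forms up to sign, and are transitive on each of the two kinds of ordered pairs. So it suffices to compute $W(x_1,x_0)$ and $W(y_0,x_0)$.

The squared determinant is $1$ for four forms of the same kind, and $1/4$ for three of one kind and one of the other. For $y_a,y_{a'}$ together with the two coordinates different from $x_0$ and $x_b$, it is $1/4$ if $\chi_a\chi_{a'}(b)=-1$, and $0$ otherwise.

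For $W(x_1,x_0)$, there are four unordered partitions with $x_2,x_3$ in the same triple, and each contributes $1/16$. The other partitions have the form $\{x_2,y_a,y_{a'}\}$, $\{x_3,y_{a''},y_{a'''}\}$. Such a partition contributes $1/16$ when the character $\chi_a\chi_{a'}=\chi_{a''}\chi_{a'''}$ equals $-1$ at both $2$ and $3$, and zero otherwise. This happens for two partitions. The total is $2\cdot6/16=3/4$.

For $W(y_0,x_0)$, the partition separating the $x$'s from the $y$'s contributes $1/4$. Any other partition is obtained from it by exchanging some $x_b$ with some $y_a$. It contributes $1/16$ for the six pairs with $\chi_a(b)=-1$, and zero otherwise. The total is $2(1/4+6/16)=5/4$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-key}]
Let $(p_1,\dots,p_7)=(y_0,y_1,y_2,y_3,x_1,x_2,x_3)$. Put
$$\nu=\big(1,1,1,1,-\tfrac49,-\tfrac49,-\tfrac49\big),\qquad z_i=p_i/\sqrt{|\nu_i|},$$
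and choose $\lambda$ with $\sum_i\lambda_iz_i=x_0$. Then \eqref{eq-quad} holds.

Up to a positive constant, integration against $\Gamma$ is integration on the quotient $H\otimes(\BR^4)^*$ of $H\otimes\BR^7$. Write $\theta=\theta'+\theta''$ with $\theta',\theta''$ decomposable, so that $\pt=\theta'\theta''$. The product of the values of $\theta'$ at four linear forms is their squared determinant times a fixed element, and the same holds for $\theta''$. Expanding the products, and scaling $\Gamma$ by a positive number, we obtain
$$e_i=\frac{W(p_i,x_0)}{|\nu_i|},\qquad w_{il}=\frac{|\nu_l|}{|\nu_i|}\,W(p_i,p_l).$$
By Lemma \ref{lem-W},
$$m=4\cdot\tfrac54+3\cdot\tfrac49\cdot\tfrac34=6,\qquad r=4\cdot\tfrac54-3\cdot\tfrac34=\tfrac{11}4,\qquad v=\tfrac{124}{27},$$
$$w=\tfrac12\big(12\cdot\tfrac34+6\cdot\tfrac{16}{81}\cdot\tfrac34+24\cdot\tfrac49\cdot\tfrac54\big)=\tfrac{209}{18}.$$

Now multiply $\Gamma$ by $m/r^2$, the vector $\nu$ by $r/m$, and the vector $\lambda$ by $\sqrt{r/m}$. The factors $r$ and $m$ in parts 1 and 2 of Lemma \ref{lem-op} all become $1$, and the form $E''$ is multiplied by $r/m^2$. Thus
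$$E'=\frac{r^2v}{m^2}\,E+\frac{rw}{m^2}\,(cD-10B)=\frac{3751}{3888}\,E+\frac{2299}{2592}\,(cD-10B).\qedhere$$
\end{proof}

\begin{thebibliography}{Zh20}
\bibitem[Be]{Be} A. Beilinson, {\em Height pairing between algebraic cycles}, Lecture Notes in Math. 1289 (1987), 1--25.
\bibitem[dJ]{dJ} R. de Jong, {\em N\'eron--Tate heights of cycles on Jacobians}, J. Algebraic Geom. 27 (2018); arXiv:1610.01932.
\bibitem[DO]{DO} I. Dolgachev and D. Ortland, {\em Point sets in projective spaces and theta functions}, Ast\'erisque 165 (1988).
\bibitem[Fa]{Fa} G. Faltings, {\em Calculus on arithmetic surfaces}, Ann. of Math. 119 (1984), 387--424.
\bibitem[GZ]{GZ} Z. Gao and S. Zhang, {\em Heights of Ceresa and Gross--Schoen cycles}, arXiv:2407.01304.
\bibitem[GS]{GS} H. Gillet and C. Soul\'e, {\em Arithmetic analogs of the standard conjectures}, Proc. Sympos. Pure Math. 55, Part 1 (1994), 129--140.
\bibitem[GrS]{GrS} B. Gross and C. Schoen, {\em The modified diagonal cycle on the triple product of a pointed curve}, Ann. Inst. Fourier 45 (1995), 649--679.
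\bibitem[Gu]{Gu} M. Gutzwiller, {\em Effect of correlation on the ferromagnetism of transition metals}, Phys. Rev. Lett. 10 (1963), 159--162.
\bibitem[Hr]{Hr} P. Hriljac, {\em Heights and Arakelov's intersection theory}, Amer. J. Math. 107 (1985), 23--38.
\bibitem[Mo]{Mo} A. Moriwaki, {\em Hodge index theorem for arithmetic cycles of codimension one}, Math. Res. Lett. 3 (1996), 173--183.
\bibitem[Wi]{Wi} R. Wilms, {\em On arithmetic intersection numbers on self-products of curves}, J. Algebraic Geom. 31 (2022).
\bibitem[YZ17]{YZ17} X. Yuan and S. Zhang, {\em The arithmetic Hodge index theorem for adelic line bundles}, Math. Ann. 367 (2017), 1123--1171.
\bibitem[Zh95]{Zh95} S. Zhang, {\em Small points and adelic metrics}, J. Algebraic Geom. 4 (1995), 281--300.
\bibitem[Zh10]{Zh10} S. Zhang, {\em Gross--Schoen cycles and dualising sheaves}, Invent. Math. 179 (2010), 1--73.
\bibitem[Zh20]{Zh20} S. Zhang, {\em Standard conjectures and height pairings}, arXiv preprint (2020).
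\end{thebibliography}

\end{document}
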